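# A short proof of the theorem on random subgroups of Thompson's group F

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleary, Elder, Rechnitzer and Taback counted the reduced tree pairs representing elements of Thompson's group $F$. They deduced that, in two natural models, $F$ has persistent subgroups and no generic type of subgroup, and that the two models see different subgroups. We give a short proof of these results that can be checked by hand. The count comes from a beta integral and a quadratic equation. Visibility comes from the fact that the graph of a homomorphism is isomorphic to its domain. Negligibility comes from Cramer's rule, which also proves their conjecture that $\mathbb Z^m$ is not visible in the max model with $k>m$ generators.

## 1. Statement and context

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are powers of $2$. We quote only two standard facts about it [2].

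* A pair of rooted binary trees with $n$ carets each defines an element of $F$. It maps the dyadic interval of each leaf of the first tree linearly onto that of the corresponding leaf of the second. A caret is *exposed* if both its children are leaves. Every element has a unique *reduced* pair, meaning one whose trees have no exposed caret at the same leaf positions.
* $F$ is generated by two elements $x_0,x_1$. Here $x_0$ maps $[0,\frac12],[\frac12,\frac34],[\frac34,1]$ linearly onto $[0,\frac14],[\frac14,\frac12],[\frac12,1]$. The element $x_1$ is the identity on $[0,\frac12]$ and a rescaled copy of $x_0$ on $[\frac12,1]$.

For $f\ne1$, the *size* $|f|$ is the number of carets in each tree of its reduced pair. As in [1], we put $|1|=1$. Let $r_n$ be the number of elements of size $n$.

The *sphere* of radius $n$ consists of the unordered $k$-tuples of elements whose sizes have sum $n$ (the *sum model*) or maximum $n$ (the *max model*). Let $p_n(H)$ be the proportion of tuples on this sphere that generate a group isomorphic to $H$. We call $H$

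* *$k$-visible* if $\liminf p_n(H)>0$;
* *generic* if $p_n(H)\to1$;
* *persistent* if it is $k$-visible for all large $k$.

Density is written as a limit in [1], but the visibility proofs there bound the lower limit, and [3] makes this reading explicit. We do not claim that the limit always exists. Throughout, "$k$-generated" means generated by at most $k$ elements.

**Theorem.**

**(A)** With $\mu=8+4\sqrt3$,
$$r_n\sim\frac{12}{\pi\mu}\,\frac{\mu^n}{n^3}.$$
The series $R(z)=\sum r_nz^n$ is D-finite and not algebraic.

**(B)** In the sum model, every nontrivial $k$-generated subgroup of $F$ is $k$-visible.

**(C)** In the max model:

1. Every $k$-generated subgroup of $F$ that maps onto $\mathbb Z^k$ is $k$-visible. In particular, $\mathbb Z^k$ is.
2. $F$ is $k$-visible for every $k\ge2$.
3. If $H$ is $k$-visible and $K$ is $l$-visible, then $H\times K$ is $(k+l)$-visible and $H\wr\mathbb Z$ is $(k+1)$-visible.

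**(D)** In the max model, the proportion of $k$-tuples that generate an abelian group not isomorphic to $\mathbb Z^k$ tends to $0$ exponentially fast.

The main conclusions of [1] follow at once. For every $k\ge2$, both $\mathbb Z^k$ and $F$ are $k$-visible in both models, so **no isomorphism type is generic**. For $k\ge2$, the group $\mathbb Z$ is $k$-visible in the sum model but not in the max model, so **the models differ**. In both models **$F$ is persistent**. For $k=1$, the group $\mathbb Z$ is trivially generic.

### Previous work

Cleary, Elder, Rechnitzer and Taback [1] proved (B), (C2), (C3), the cases $H=\mathbb Z^k$ and $k=2$ of (C1), and the cyclic case of (D). They also proved (A) with an unspecified constant, confirming a conjecture of Woodruff [4]. They obtained the value $12/(\pi\mu)$ from a sketch of singularity analysis which they describe as not rigorous. The theorem above includes all four theorems of their paper (numbers 11, 16, 24 and 27 in the arXiv version).

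Golan Polak [3] strengthened (C2): a random $k$-tuple with $k\geq 2$ generates $F$ itself with positive probability. Her proof quotes the counting results of [1] and a criterion for generating $F$. We do not reprove her stronger result. She also shows that the tuples lying in one *fixed* abelian subgroup have density zero, whereas (D) concerns whole isomorphism classes.

### What is new

1. **The count.** The density proofs in [1] and [3] rest on the asymptotics in (A). The proof in [1] uses computer algebra to obtain a third-order differential equation and a fifth-order recurrence. It then applies the general asymptotic theory of linear recurrences [5]. We use partial fractions for one quadratic, followed by dominated convergence. This also proves the value of the constant.
2. **Visibility.** Our tuples are essentially those of [1]. We observe that they generate graphs of homomorphisms. One formula then replaces the separate arguments about relators in [1], and we need neither a presentation of $F$ nor a description of its commutator subgroup.
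3. **Negligibility.** As in [1], we use slopes and uniqueness of roots. One linear-algebra argument replaces the six lemmas used there for $\mathbb Z$, and it handles every $\mathbb Z^m$ with $m<k$. This proves the conjecture stated before Lemma 14 of [1]. I know of no earlier proof of it.

## 2. Counting: proof of (A)

### An integral formula

Let $c_m=\frac1{m+1}\binom{2m}m$ be the number of trees with $m$ carets. Take a pair of $n$-caret trees with $j$ marked common exposed carets, and collapse each marked caret to a leaf. The result is an arbitrary pair of $(n-j)$-caret trees with $j$ of its $n-j+1$ leaf positions marked, and this is a bijection. Inclusion–exclusion gives, for $n\ge2$,
$$r_n=\sum_{j=0}^n(-1)^j\binom{n-j+1}{j}c_{n-j}^2. \tag{1}$$
This formula also appears in [1].

Let $u_n(t)$, for $n\geq0$, be the polynomial obtained from the right side of (1) by replacing each $c_m^2$ with $t^m$. By the binomial theorem,
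$$\sum_{n\ge0}u_n(t)z^n=\sum_{m\ge0}t^mz^m(1-z)^{m+1}=\frac{1-z}{1-tz+tz^2}. \tag{2}$$

The classical beta integral for the Catalan numbers, followed by the substitution $s=e^{-x}$, gives
$$c_m=\frac2\pi\,4^m\int_0^1s^{m-\frac12}(1-s)^{\frac12}\,ds=\int_0^\infty(4e^{-x})^m\,w(x)\,dx,$$
where $w(x)=\frac2\pi\sqrt{e^{-x}(1-e^{-x})}$. In particular $\int_0^\infty w=1$. Squaring and inserting this in (1), we get
$$r_n=\int_0^\infty\!\!\int_0^\infty u_n(16e^{-x-y})\,w(x)w(y)\,dx\,dy\qquad(n\ge2). \tag{3}$$

### The integrand

Write $1-tz+tz^2=(1-\lambda z)(1-\nu z)$, where
$$\lambda=\lambda(t)=\frac{t+\sqrt{t^2-4t}}2,\qquad \nu=t-\lambda .$$
Note that $\lambda(16)=\mu$.

For $0<t\le4$, both $\lambda$ and $\nu$ have modulus $\sqrt t$. For $4\le t\le5$, both lie in $(0,3.7)$. So (2) gives
$$|u_n(t)|\le(2n+1)\,3.7^n\qquad(0<t\le5).$$

For $5\le t\le16$ we have $0<\nu\le2$ and $\lambda-\nu\ge\sqrt5$. Differentiating $\lambda^2=t(\lambda-1)$ gives $\lambda'=(\lambda-1)/(\lambda-\nu)$. Partial fractions in (2) therefore give
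$$u_n(t)=\frac{(\lambda-1)\lambda^n-(\nu-1)\nu^n}{\lambda-\nu}=\lambda'(t)\lambda(t)^n+O(2^n).$$

Combining the two ranges, uniformly for $0<t\le16$,
$$u_n(t)=\mathbf 1_{t\ge5}\,\lambda'(t)\lambda(t)^n+O(4^n). \tag{4}$$

### The limit

Insert (4) in (3) and replace $x,y$ by $x/n,y/n$. With $t_n=16e^{-(x+y)/n}$, this gives
$$\frac{n^3r_n}{\mu^n}=\int_0^\infty\!\!\int_0^\infty \mathbf 1_{t_n\ge5}\,\lambda'(t_n)\Big(\frac{\lambda(t_n)}\mu\Big)^{n}\,\sqrt n\,w\Big(\frac xn\Big)\,\sqrt n\,w\Big(\frac yn\Big)\,dx\,dy+o(1).$$
The factors behave as follows.

* The factor $\mathbf 1_{t_n\ge5}\,\lambda'(t_n)$ is bounded and tends to $\lambda'(16)$.
* The ratio $\lambda(t)/t=\frac12(1+\sqrt{1-4/t})$ increases on $[5,16]$. Hence $(\lambda(t_n)/\mu)^n\le(t_n/16)^n=e^{-x-y}$ when $t_n\ge5$. By the chain rule this factor tends to $e^{-\alpha(x+y)}$, where $\alpha=16\lambda'(16)/\mu$.
* The factor $\sqrt n\,w(x/n)$ is at most $\frac2\pi\sqrt x$ and tends to that value. The same holds for $y$.

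By dominated convergence,
$$\frac{n^3r_n}{\mu^n}\longrightarrow\lambda'(16)\Big(\frac2\pi\int_0^\infty\sqrt x\,e^{-\alpha x}dx\Big)^2=\frac{\lambda'(16)}{\pi\alpha^3}=\frac{\mu}{16\pi\alpha^2}.$$
Since $\lambda'(16)=(\mu-1)/(8\sqrt3)$ and $16(\mu-1)=\mu^2$, we have $\alpha=\mu/(8\sqrt3)$. So the limit is $12/(\pi\mu)$.

### The generating function

The remaining two claims of (A) are not used later.

Put $P(x)=\sum_{m\ge1}c_m^2x^m$ and $\theta=x\frac d{dx}$. Squaring $(m+1)c_m=2(2m-1)c_{m-1}$ gives
$$\tfrac1{4x}(\theta+1)^2P-(2\theta+1)^2P=1.$$
By (1) and $r_1=1$, we have $R(z)=(1-z)P(z-z^2)$. The substitution $x=z-z^2$ turns $\theta$ into $\frac{z-z^2}{1-2z}\frac d{dz}$ and $P$ into $R/(1-z)$. Differentiating once more gives a nonzero homogeneous linear differential equation for $R$ with rational coefficients. So $R$ is D-finite.

The coefficients of $R''$ are asymptotic to a positive multiple of $\mu^n/n$. Hence $R''(z)\sim C\log\frac1{1-\mu z}$ as $z\uparrow1/\mu$, with $C>0$. If $R$ were algebraic, then $R''$ would be too. Its Puiseux expansion would make it asymptotic to a constant times a rational power of $1-\mu z$, a contradiction. ∎

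## 3. Two tools

### Placing elements side by side

Let $f\oplus g$ act as a rescaled copy of $f$ on $[0,\frac12]$ and as a rescaled copy of $g$ on $[\frac12,1]$. Longer sums are bracketed to the right, so $f\oplus g\oplus h=f\oplus(g\oplus h)$. The map $(f_1,\dots,f_k)\mapsto f_1\oplus\dots\oplus f_k$ is an injective homomorphism $F^k\to F$. In particular, $F$ contains $\mathbb Z^k$.

Joining the reduced pairs of $f$ and $g$ under a new root gives a reduced pair, unless $f=g=1$. Together with $|1|=1$, this shows that
$$|f\oplus g|=1+|f|+|g|,\quad\text{omitting the term of any trivial summand.} \tag{5}$$

Each unordered $k$-tuple has between $1$ and $k!$ orderings. Ordering the tuples thus changes proportions by a factor of at most $k!$, and **from now on tuples are ordered**.

Write $A_n\gtrsim B_n$ if $A_n\ge cB_n$ for some $c>0$ and all large $n$. Let $b_n=r_1+\dots+r_n$. By (A), both $r_{n+s}$ and $b_{n+s}$ have the same order of magnitude as $r_n$, for each fixed integer $s$.

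By (5), the map $\oplus$ embeds the sum sphere of radius $n$ in the set of elements of size at most $n+k-1$. So that sphere has $O(r_n)$ tuples. The max sphere has between $r_n^k$ and $b_n^k$ tuples. Consequently:

* in the sum model, $H$ is $k$-visible if $\gtrsim r_n$ tuples of radius $n$ generate a copy of $H$;
* in the max model, $H$ is $k$-visible if and only if $\gtrsim r_n^k$ tuples of radius $n$ do.

### Slopes

For $x\in[0,1)$, let $\ell_x(f)\in\mathbb Z$ be the base-2 logarithm of the right derivative of $f$ at $x$. For $f\neq1$, let $\xi(f)=\inf\{x:f(x)\ne x\}$.

**(S1)** By the chain rule, $\ell_x$ is a homomorphism on the stabiliser of $x$. Also $|\ell_x(f)|\le|f|$, because $\ell_x(f)$ is a difference of two leaf depths.

**(S2)** An element $f\ne1$ is the identity on $[0,\xi(f)]$. By piecewise linearity, $\ell_{\xi(f)}(f)\ne0$.

**(S3)** If $f^m=g^m$ and $m\ne0$, then $f=g$.

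Here is the standard proof of (S3). Write $f\prec g$ if, for some $x$, we have $f=g$ on $[0,x]$ and $f<g$ immediately to the right of $x$. This is a strict total order on $F$, preserved by multiplication on either side. So $f\prec g$ implies $f^m\prec g^m$ for all $m\ge1$, and (S3) follows.

## 4. Visible subgroups: proofs of (B) and (C)

Let $H\le F$, and let $\chi=(\chi_1,\dots,\chi_d):H\to\mathbb Z^d$ be a homomorphism. For any $a_1,\dots,a_d\in F$, the formula
$$\varphi(h)=h\oplus a_1^{\chi_1(h)}\oplus\dots\oplus a_d^{\chi_d(h)} \tag{6}$$
defines a homomorphism $H\to F$. It is injective because its first summand is $h$. On $\ker\chi$ it is simply $h\mapsto h\oplus1$.

**Lemma.** Suppose $\chi$ sends $h_1,\dots,h_d\in H$ to the standard basis of $\mathbb Z^d$. Then the embeddings (6) give $\gtrsim r_n^d$ distinct tuples $(\varphi(h_1),\dots,\varphi(h_d))$ with every entry of size $n$.

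*Proof.* In $\varphi(h_i)$, all summands other than $h_i$ and $a_i$ are trivial. So $\varphi(h_i)$ determines $a_i$. For $a_i\ne1$, formula (5) gives $|\varphi(h_i)|=|a_i|+s_i$, where $s_i$ does not depend on $a_1,\dots,a_d$. For large $n$ we may therefore choose each $a_i$ freely of size $n-s_i$. This gives $\prod_i r_{n-s_i}\gtrsim r_n^d$ tuples. ∎

**Proof of (B).** Let $H=\langle h_1,\dots,h_k\rangle\ne1$, and let $x$ be the least of the points $\xi(h_i)$ with $h_i\ne1$. Then $H$ fixes $x$, so $\ell_x$ is a nonzero homomorphism on $H$ by (S1) and (S2). Rescale it to a surjection $\chi:H\to\mathbb Z$.

Run Euclid's algorithm on the integers $\chi(h_i)$, by permuting generators, inverting them, and replacing $h_i$ by $h_ih_j^{\pm1}$ for $j\ne i$. We may thus assume that $\chi(h_1)=1$ and $\chi(h_i)=0$ for $i>1$.

Put $s=\sum_{i>1}|h_i\oplus1|$. The Lemma, with $d=1$ and $n-s$ in place of $n$, gives $\gtrsim r_n$ tuples $(\varphi(h_1),\dots,\varphi(h_k))$ of total size $n$. Each generates $\varphi(H)\cong H$. ∎

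**Proof of (C1).** The images of $k$ generators of $H$ generate $\mathbb Z^k$, so they form a basis. Change coordinates to make it the standard basis, and apply the Lemma with $d=k$. ∎

**Proof of (C2).** The homomorphism $f\mapsto(\log_2f'(0),\log_2f'(1))$ sends $x_0,x_1$ to the basis $(-1,1),(0,1)$ of $\mathbb Z^2$. Let $\chi$ be this homomorphism written in that basis.

For $g\in F$ put $\hat g=1\oplus g\oplus1$. This element is supported in $[\frac12,\frac34]$, so it lies in $\ker\chi$. Hence $\varphi(\hat g)=\hat g\oplus1$, which has size $|g|+3$ when $g\ne1$. Consider the tuples
$$\big(\varphi(x_0),\ \varphi(x_1),\ \varphi(\hat g_3),\dots,\varphi(\hat g_k)\big),$$
where $\varphi$ comes from the Lemma and $g_3,\dots,g_k$ are arbitrary elements of size $n-3$. There are $\gtrsim r_n^2\,r_{n-3}^{k-2}\gtrsim r_n^k$ of them. All their entries have size $n$, and each tuple generates $\varphi(F)\cong F$. ∎

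**Proof of (C3).** Let $n$ be large. Suppose $(h_1,\dots,h_k)$ and $(g_1,\dots,g_l)$ have radius $n-1$ and generate copies of $H$ and $K$. Then
$$(h_1\oplus1,\dots,h_k\oplus1,\ 1\oplus g_1,\dots,1\oplus g_l)$$
has radius $n$ and generates a copy of $H\times K$. There are $\gtrsim r_n^{k+l}$ such tuples.

Now let $(h_1,\dots,h_k)$ have radius $n-3$ and generate a copy of $H$. Since $x_0(\frac34)=\frac12$, the images of $(\frac12,\frac34)$ under the powers of $x_0$ are pairwise disjoint. Hence $\langle\hat h_1,\dots,\hat h_k,x_0\rangle\cong H\wr\mathbb Z$. Apply (6) to the projection of this group onto $\mathbb Z$. For every $a$ of size $n-3$, the tuple
$$(\hat h_1\oplus1,\dots,\hat h_k\oplus1,\ x_0\oplus a)$$
has radius $n$ and generates a copy of $H\wr\mathbb Z$. There are $\gtrsim r_n^{k+1}$ such tuples. ∎

## 5. Abelian subgroups: proof of (D)

Suppose $f_1,\dots,f_k$ have size at most $n$ and generate an abelian group $H\not\cong\mathbb Z^k$. We first show that they satisfy a relation with polynomially bounded exponents.

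Let $X$ be the set of points of $[0,1)$ fixed by all of $H$, and let $1\ne f\in H$. Every element of $H$ commutes with $f$, so it preserves the set $\{x:f(x)\ne x\}$ and fixes its infimum. Thus $\xi(f)\in X$. By (S2), the identity is therefore the only element of $H$ on which $\ell_x$ vanishes for all $x\in X$.

By (S1), for integers $m_1,\dots,m_k$,
$$f_1^{m_1}\cdots f_k^{m_k}=1\iff\sum_{i=1}^k m_i\,\ell_x(f_i)=0\ \text{ for all }x\in X.$$
The linear system on the right has integer coefficients of absolute value at most $n$. Since $H\not\cong\mathbb Z^k$, it has a nonzero solution, so its rank $\rho$ is less than $k$. Cramer's rule gives a nonzero solution whose entries are $0$ or, up to sign, $\rho\times\rho$ minors of the system. (The empty minor is $1$.) So there is a nontrivial relation with all $|m_i|\le k!\,n^k$.

There are $O(n^{k^2})$ possible nonzero exponent vectors. Fix one, and fix an index $j$ with $m_j\ne0$. The relation and the $k-1$ entries other than $f_j$ determine $f_j^{m_j}$. By (S3), they determine $f_j$. Hence the number of tuples in question is $O(n^{k^2}b_n^{k-1})$.

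The max sphere has at least $r_n^k$ tuples, so the proportion is
$$O\big(n^{k^2}/r_n\big)=O\big(n^{k^2+3}\mu^{-n}\big).$$
This proves (D) and completes the proof of the theorem. ∎

Together, (C1) and (D) show that $\mathbb Z^k$ is the only abelian group that is $k$-visible in the max model.
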